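\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ll}{\mathcal{L}_s}
\newcommand{\Per}{\mathrm{Per}_s}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Short proofs of two effects due to nonlocality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a half-page proof of Bucur's theorem that Caputo-stationary functions are dense in $C^k([0,1])$. It uses one change of variables, difference quotients and the Weierstrass theorem, and it allows any negative initial point. We also give a short, self-contained proof of the classification of nonlocal minimal surfaces for small values of the fractional parameter, due to Bucur, Lombardini and Valdinoci. This proof shows that complete stickiness always takes place, so the ``topologically dense'' alternative in the classification never occurs.
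\end{abstract}

\maketitle

\section*{Introduction}

A nonlocal equation depends on data located far from the region where it is posed, and such data can force a behavior that has no classical counterpart. The thesis \cite{thesis} collects several independent results of this kind. We take as its main theorem the first one stated in its Introduction, namely the density of Caputo-stationary functions. We also prove the theorem which closes that Introduction, on $s$-minimal sets for small $s$. Both are obtained in a stronger form, and no result of \cite{thesis} is used. The other topics of the thesis are not treated here.

\subsection*{Overview of the paper and of earlier work}

Section \ref{caputo} is devoted to the density result \cite[Theorem 2.2.3]{thesis}, published in \cite{bucur}. The original proof adapts the method of Dipierro, Savin and Valdinoci \cite{DSV} for the fractional Laplacian. It goes through a representation formula, interior regularity, a boundary expansion, a blow-up, the construction by contradiction of solutions with prescribed derivatives, and a last rescaling. Carbotti, Dipierro and Valdinoci \cite{CDV} follow the same scheme for derivatives of any order. We need none of these steps. The functions $(x-b)_+^s$ all have the same constant Caputo derivative to the right of $b$, so their differences are stationary, and we show directly that these differences span a dense subspace.

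The closest argument that we know is Krylov's short proof \cite{krylov} of the density of Riesz potentials with sources in an annulus. The idea of differentiating a power with respect to its pole, which is our Step 1, is found there. Krylov then reaches an arbitrary function through exponential series, an integration in a parameter and a Gaussian mollification, supported by Sobolev estimates for the kernels. On the line, a single change of variable replaces all of this. The use of an inversion in such questions goes back to M.~Riesz \cite{riesz}.

Section \ref{sticky} is devoted to the classification \cite[Theorem 7.4.4]{thesis}, published as \cite[Theorem 1.4]{BLV} and motivated by an example in \cite{DSVb}. It says that, when $s$ is small and the exterior datum occupies less than half of the space at infinity, an $s$-minimal set is either empty or topologically dense in the domain. The proof in \cite{BLV} combines curvature estimates, the viscosity Euler--Lagrange equation of \cite{CRS}, a sliding method and density estimates. The dense alternative is excluded there only if the datum does not surround the domain \cite[Theorem 1.7]{BLV}. The general case is left open in \cite[Remark 1.6]{BLV}, and the result is still quoted as an alternative in \cite{BL}. We use one competitor and one counting inequality, and we find that the minimizers are always empty in the domain.

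\subsection*{Notations}
\begin{itemize}
\item We write $x_+=\max\{x,0\}$ and $\|f\|_{C^k(I)}=\sum_{i=0}^k\sup_I|f^{(i)}|$.
\item All sets are measurable, $|E|$ is the Lebesgue measure of $E\subset\Rn$, and $\C E=\Rn\setminus E$.
\item $B_r(p)$ is the open ball with center $p$ and radius $r$, and $B_r=B_r(0)$. We denote by $d\theta$ the surface measure on the unit sphere $S^{n-1}$ and by $\omega_n$ its total mass.
\end{itemize}

\section{Approximation by Caputo-stationary functions}\label{caputo}

Let $a\in\R$ and $s\in(0,1)$. The space $C_a^{1,s}$ consists of the functions $u\colon\R\to\R$ such that, for every $x>a$, $u$ is absolutely continuous in $[a,x]$ and $u'(\cdot)(x-\cdot)^{-s}\in L^1\big((a,x)\big)$. For such functions the Caputo derivative with initial point $a$ is
\[
D_a^su(x):=\frac1{\Gamma(1-s)}\int_a^x u'(t)(x-t)^{-s}\,dt,\qquad x>a,
\]
and $u$ is called Caputo-stationary where $D_a^su=0$. The main result is the following.

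\begin{theorem}\label{density}
Let $k\in\N_0$, $s\in(0,1)$ and $a<0$. For every $f\in C^k([0,1])$ and every $\eps>0$ there is $u\in C_a^{1,s}$, vanishing in $(-\infty,a]$, such that
\[
D_a^su=0\ \text{ in }[0,\infty)\qquad\text{and}\qquad\|u-f\|_{C^k([0,1])}<\eps.
\]
\end{theorem}

In \cite{thesis,bucur} the point $a$ depends on $f$ and $\eps$, whereas here it is prescribed. We first exhibit the stationary functions that we use, and then prove that they suffice.

\subsection{A family of Caputo-stationary functions}

For $b\in(a,0)$ let $w_b(x):=(x-b)_+^s$. The next lemma is the classical rule for the fractional derivative of a power.

\begin{lemma}\label{powers}
If $b,c\in(a,0)$, then $w_c-w_b\in C_a^{1,s}$ and $D_a^s(w_c-w_b)=0$ in $[0,\infty)$.
\end{lemma}

\begin{proof}
The function $w_b$ is locally absolutely continuous, $w_b'\ge0$, and $w_b'=0$ to the left of $b$. For $x>b$, the substitution $t=b+(x-b)\tau$ gives
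\[
\int_a^x w_b'(t)(x-t)^{-s}\,dt=s\int_b^x(t-b)^{s-1}(x-t)^{-s}\,dt=s\int_0^1\tau^{s-1}(1-\tau)^{-s}\,d\tau.
\]
The last quantity is finite and does not depend on $b$.
\end{proof}

\subsection{Proof of the approximation result}

\begin{proof}[Proof of Theorem \ref{density}]
Let $V$ be the closure in $C^k([0,1])$ of the linear span of the differences $w_c-w_b$, with $b,c\in(a,0)$. These functions vanish in $(-\infty,a]$, so by Lemma \ref{powers} it is enough to show that $f\in V$.

\smallskip
\noindent\textbf{Step 1. Differentiating in $b$.}
For any real $p$, the function $(x,b)\mapsto(x-b)^p$ is smooth in $[0,1]\times(a,0)$. Hence
\begin{equation}\label{quot}
\frac{(x-c)^p-(x-b)^p}{c-b}\longrightarrow-p\,(x-b)^{p-1}\quad\text{ in }C^k([0,1]),\ \text{ as }c\to b.
\end{equation}
For $p=s$ the quotients belong to $V$, so $(x-b)^{s-1}\in V$ for all $b\in(a,0)$. We now apply \eqref{quot} successively with $p=s-1,s-2,\dots$. None of these exponents is zero, and so by induction
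\begin{equation}\label{inV}
(x-b)^{s-j}\in V\qquad\text{for all }j\ge1\text{ and all }b\in(a,0).
\end{equation}

\smallskip
\noindent\textbf{Step 2. Changing the variable.}
Fix $b\in(a,0)$. The map $y=1/(x-b)$ is a smooth diffeomorphism of $[0,1]$ onto a compact interval $J\subset(0,\infty)$. By the chain and product rules,
\[
Tg(x):=(x-b)^{s-1}\,g\Big(\frac1{x-b}\Big)
\]
defines a bounded linear operator $T\colon C^k(J)\to C^k([0,1])$. We have $f=Tg$ for $g(y):=y^{s-1}f(b+1/y)$, and by \eqref{inV} the operator $T$ maps polynomials into $V$. There are polynomials $P_m\to g$ in $C^k(J)$: apply the Weierstrass theorem to $g^{(k)}$ and integrate $k$ times. Therefore $f=\lim_{m}TP_m\in V$.
\end{proof}

\begin{remark}
The approximating function can be written down. Let $P(y)=\sum_{j=1}^Np_jy^{j-1}$ satisfy $\|TP-f\|_{C^k([0,1])}<\eps$. Then, for small $h>0$, one can take
\[
u(x)=\sum_{j=1}^N\frac{p_j\,h^{-j}}{s(s-1)\cdots(s-j+1)}\sum_{i=0}^j(-1)^{j-i}\binom ji(x-b+ih)_+^s.
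\]
Indeed, the coefficients of each inner sum add up to zero, and $u\to TP$ in $C^k([0,1])$ as $h\to0^+$.
\end{remark}

\begin{remark}
The same proof gives \cite[Theorem 1.1]{CDV}, for derivatives of order $\sigma\in(m-1,m)$ with $m\geq 1$ an integer. There $D_a^\sigma u(x)$ is a multiple of $\int_a^xu^{(m)}(t)(x-t)^{m-\sigma-1}\,dt$. For $w_b=(x-b)_+^\sigma$, the integral in Lemma \ref{powers} becomes a fixed multiple of $\int_0^1\tau^{\sigma-m}(1-\tau)^{m-\sigma-1}\,d\tau$. Steps 1 and 2 only use that the exponent is not an integer.
\end{remark}

\section{Complete stickiness of $s$-minimal sets for small $s$}\label{sticky}

Let $s\in(0,1)$ and let $\Omega\subset\Rn$ be a bounded open set. Following \cite{CRS}, we set
\[
\Ll(A,B):=\int_A\int_B\frac{dx\,dy}{|x-y|^{n+s}},\qquad
\Per(E,\Omega):=\Ll(E\cap\Omega,\C E)+\Ll(E\setminus\Omega,\Omega\setminus E).
\]
A set $E$ is $s$-minimal in $\Omega$, with exterior datum $E_0=E\setminus\Omega$, if $\Per(E,\Omega)$ is finite and $\Per(E,\Omega)\le\Per(F,\Omega)$ whenever $F\setminus\Omega=E_0$. As in \cite{thesis}, $E$ is modified on a null set so that it does not meet the open sets in which it has measure zero. Thus $|E\cap\Omega|=0$ means $E\cap\Omega=\emptyset$. The size of the datum at infinity is measured by
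\[
\overline\alpha(E_0):=\limsup_{s\to0^+}\,s\int_{\C B_1}\frac{\chi_{E_0}(y)}{|y|^{n+s}}\,dy.
\]

\subsection{Statement of the results}

Our only geometric assumption is that, for some $r>0$,
\begin{equation}\label{balls}
\text{every point of $\Omega$ lies in an open ball of radius $r$ contained in $\Omega$.}
\end{equation}
This holds if $\partial\Omega$ is of class $C^2$. Indeed, in this case $\Omega$ has interior tangent balls of a fixed radius $r$ at all boundary points. If $x\in\Omega$ and $\mathrm{dist}(x,\partial\Omega)<r$, then $x$ lies in the ball tangent at a nearest boundary point. Otherwise $B_r(x)\subset\Omega$.

\begin{theorem}\label{empty}
Let $\Omega\subset\Rn$ be a bounded open set satisfying \eqref{balls}, and let $E_0\subset\C\Omega$ satisfy $\overline\alpha(E_0)<\omega_n/2$. There is $\tilde s=\tilde s(E_0,\Omega)\in(0,1)$ such that, for all $s\in(0,\tilde s)$, every $s$-minimal set $E$ in $\Omega$ with exterior datum $E_0$ satisfies $E\cap\Omega=\emptyset$.
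\end{theorem}

The classification of \cite{thesis,BLV} follows at once. In its statement, $E$ is called $\delta$-dense if it has positive measure in every ball $B_\delta(x)\subset\subset\Omega$, and $\delta_s>0$ is an explicit quantity that tends to $0$ with $s$.

\begin{corollary}\label{class}
Let $\Omega$ be bounded, open and connected, with $C^2$ boundary, and let $E_0\subset\C\Omega$ satisfy $\overline\alpha(E_0)<\omega_n/2$. Consider the $s$-minimal sets in $\Omega$ with exterior datum $E_0$.
\begin{itemize}
\item[A)] For all sufficiently small $s$, each of them is either empty in $\Omega$ or $\delta_s$-dense.
\item[B)] Either they are all empty in $\Omega$ for all sufficiently small $s$, or there are $s_k\searrow0$, $\delta_k\searrow0$ and $s_k$-minimal sets $E_k$ whose boundaries meet every ball $B_{\delta_k}(x)\subset\subset\Omega$.
\end{itemize}
In both statements, the first alternative always holds.
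\end{corollary}

In the next subsection we prove an inequality valid for all subsets of $\Omega$. Minimality enters only in the last subsection.

\subsection{An estimate on the interaction with the exterior}

Fix $z\in\Rn\setminus\{0\}$. The \emph{chain} through $x\in\Omega$ is the maximal run of consecutive points $\dots,x-z,x,x+z,\dots$ contained in $\Omega$. Let $N(x,z)$ be its number of points. This is a Borel function of $(x,z)$, and it is finite because $\Omega$ is bounded.

\begin{lemma}\label{chain}
For every $A\subset\Omega$ and every $z\neq0$,
\[
\big|\{x\in A:\ x+z\notin\Omega\}\big|\le\big|\{x\in A:\ x-z\in\Omega\setminus A\}\big|+\int_A\frac{dx}{N(x,z)}.
\]
\end{lemma}

\begin{proof}
The chains partition $\Omega$, and $S:=\{x\in\Omega:\ x+z\notin\Omega\}$ is the set of their last points. Thus $\Omega$ is the disjoint union of the translates $\{x\in S:\ N(x,z)>j\}-jz$, for $j\ge0$. Hence every measurable $g\ge0$ satisfies
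\begin{equation}\label{unfold}
\int_\Omega g(x)\,dx=\int_S\ \sum_{j=0}^{N(x,z)-1}g(x-jz)\,dx.
\end{equation}
We take
\[
g(x):=\chi_A(x)\Big(\chi_{\Omega\setminus A}(x-z)+\frac1{N(x,z)}\Big),
\]
and we claim that the sum in \eqref{unfold} is at least $1$ for every $x\in S\cap A$. If the whole chain through $x$ lies in $A$, then the terms $1/N$ add up to $1$. If not, moving backwards from $x$ we find a point $y\in A$ of the chain with $y-z\in\Omega\setminus A$, and then $g(y)\ge1$. Therefore $\int_\Omega g\ge|S\cap A|$, which is the assertion.
\end{proof}

\begin{prop}\label{key}
If \eqref{balls} holds, then for every $A\subset\Omega$ and every $s\in(0,1)$
\[
\Ll(A,\C\Omega)\le\Ll(A,\Omega\setminus A)+\Lambda_s|A|,\qquad\text{where }\quad\Lambda_s:=\frac{r^{-s}}{s(1-s)}\int_{S^{n-1}}|\theta_1|^{-s}\,d\theta.
\]
Moreover, $s\Lambda_s\to\omega_n$ as $s\to0^+$.
\end{prop}

\begin{proof}
We multiply the inequality of Lemma \ref{chain} by $|z|^{-n-s}$ and integrate in $z$. By Tonelli's theorem, the first two terms give $\Ll(A,\C\Omega)$ and $\Ll(A,\Omega\setminus A)$. It remains to check that, for every $x\in\Omega$,
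\begin{equation}\label{Nbound}
\int_{\Rn}\frac{dz}{N(x,z)\,|z|^{n+s}}\le\Lambda_s.
\end{equation}
Let $x\in B_r(p)\subset\Omega$. We write $x-p=\rho e$ and $z=t\theta$, with $0\le\rho<r$, $t>0$ and $e,\theta\in S^{n-1}$. The line through $x$ with direction $\theta$ cuts $B_r(p)$ in a chord of length
\[
2\sqrt{r^2-\rho^2\big(1-(e\cdot\theta)^2\big)}\ge2r|e\cdot\theta|.
\]
The two points of $x+\mathbb Zz$ which come just before and just after the chain are outside $\Omega$, so the chord lies between them. Writing $N=N(x,z)$, this gives $2r|e\cdot\theta|\le(N+1)t\le2Nt$. Since also $N\ge1$, the integral in \eqref{Nbound} is at most
\[
\int_{S^{n-1}}\int_0^\infty\min\Big\{1,\frac t{r|e\cdot\theta|}\Big\}\frac{dt}{t^{1+s}}\,d\theta
=\Big(\frac1{1-s}+\frac1s\Big)\int_{S^{n-1}}\big(r|e\cdot\theta|\big)^{-s}\,d\theta=\Lambda_s.
\]
Finally, $|\theta_1|^{-s}$ is integrable on $S^{n-1}$ for $s<1$, and $s\Lambda_s\to\omega_n$ by dominated convergence.
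\end{proof}

\begin{remark}
When $\Omega$ is a ball, an inequality of this form also follows from the fractional isoperimetric inequality \cite{FS}, which implies that balls are their own fractional Cheeger sets (see \cite{BLP}). Reducing a fractional inequality to lines is a known device, used for instance by Loss and Sloane \cite{LS}. None of these results is needed above.
\end{remark}

\subsection{Proof of the stickiness result}

The competitor is the exterior datum itself, in the spirit of the proof of \cite[Theorem 1.5]{BLV}.

\begin{proof}[Proof of Theorem \ref{empty}]
Let $E$ be $s$-minimal in $\Omega$ with exterior datum $E_0$. We set $A:=E\cap\Omega$ and $G:=(\C\Omega)\setminus E_0$. The inequality $\Per(E,\Omega)\le\Per(E_0,\Omega)$ reads
\[
\Ll(A,\Omega\setminus A)+\Ll(A,G)+\Ll(E_0,\Omega\setminus A)\le\Ll(A,E_0)+\Ll(E_0,\Omega\setminus A),
\]
and the three terms on the left are finite. We cancel $\Ll(E_0,\Omega\setminus A)$, add $\Ll(A,G)$ to both sides and use Proposition \ref{key}, obtaining
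\[
\Ll(A,\Omega\setminus A)+2\Ll(A,G)\le\Ll(A,\C\Omega)\le\Ll(A,\Omega\setminus A)+\Lambda_s|A|.
\]
Hence
\begin{equation}\label{upper}
2\Ll(A,G)\le\Lambda_s|A|.
\end{equation}

Since $\overline\alpha(E_0)<\omega_n/2$, we can fix $\eta\in(0,1)$ such that $2(1+\eta)^{-n}\big(\omega_n-\overline\alpha(E_0)\big)>\omega_n$. We also fix $R\ge1$ such that $\Omega\subset B_{\eta R}$. Then $G\supset(\C B_R)\setminus E_0$, and $|x-y|\le(1+\eta)|y|$ for $x\in\Omega$ and $y\in\C B_R$. It follows that
\begin{equation}\label{lower}
\Ll(A,G)\ge m_s|A|,\qquad\text{where }\quad m_s:=(1+\eta)^{-n-s}\bigg(\frac{\omega_nR^{-s}}s-\int_{\C B_1}\frac{\chi_{E_0}(y)}{|y|^{n+s}}\,dy\bigg).
\end{equation}
By the choice of $\eta$,
\[
\liminf_{s\to0^+}2s\,m_s=2(1+\eta)^{-n}\big(\omega_n-\overline\alpha(E_0)\big)>\omega_n=\lim_{s\to0^+}s\Lambda_s.
\]
So there is $\tilde s\in(0,1)$, depending only on $E_0$ and $\Omega$, such that $2m_s>\Lambda_s$ for all $s<\tilde s$. For these values of $s$, \eqref{upper} and \eqref{lower} give $|A|=0$.
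\end{proof}

\begin{remark}
Let $\underline\alpha$ be defined as $\overline\alpha$, with the $\liminf$ in place of the $\limsup$. If $\underline\alpha(E_0)>\omega_n/2$, then Theorem \ref{empty} applies to $\C E$, and shows that the $s$-minimal sets fill $\Omega$ for small $s$. The threshold $\omega_n/2$ is sharp, since half-spaces are $s$-minimal for every $s$ \cite[Corollary 5.3]{CRS}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BLP} L. Brasco, E. Lindgren and E. Parini, \emph{The fractional Cheeger problem}, Interfaces Free Bound. \textbf{16} (2014), 419--458.

\bibitem{thesis} C. Bucur, \emph{Some nonlocal operators and effects due to nonlocality}, PhD thesis, arXiv:1705.00953 (2017).

\bibitem{bucur} C. Bucur, \emph{Local density of Caputo-stationary functions in the space of smooth functions}, ESAIM Control Optim. Calc. Var. \textbf{23} (2017), 1361--1380.

\bibitem{BL} C. Bucur and L. Lombardini, \emph{Asymptotics as $s\searrow0$ of the nonlocal nonparametric Plateau problem with obstacles}, arXiv:2604.11520 (2026).

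\bibitem{BLV} C. Bucur, L. Lombardini and E. Valdinoci, \emph{Complete stickiness of nonlocal minimal surfaces for small values of the fractional parameter}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{36} (2019), 655--703.

\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre and O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. \textbf{63} (2010), 1111--1144.

\bibitem{CDV} A. Carbotti, S. Dipierro and E. Valdinoci, \emph{Local density of Caputo-stationary functions of any order}, Complex Var. Elliptic Equ. \textbf{65} (2020); arXiv:1809.04005.

\bibitem{DSV} S. Dipierro, O. Savin and E. Valdinoci, \emph{All functions are locally $s$-harmonic up to a small error}, J. Eur. Math. Soc. \textbf{19} (2017), 957--966.

\bibitem{DSVb} S. Dipierro, O. Savin and E. Valdinoci, \emph{Boundary behavior of nonlocal minimal surfaces}, J. Funct. Anal. \textbf{272} (2017), 1791--1851.

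\bibitem{FS} R. L. Frank and R. Seiringer, \emph{Non-linear ground state representations and sharp Hardy inequalities}, J. Funct. Anal. \textbf{255} (2008), 3407--3430.

\bibitem{krylov} N. V. Krylov, \emph{On the paper ``All functions are locally $s$-harmonic up to a small error'' by Dipierro, Savin, and Valdinoci}, J. Funct. Anal. \textbf{277} (2019); arXiv:1810.07648.

\bibitem{LS} M. Loss and C. Sloane, \emph{Hardy inequalities for fractional integrals on general domains}, J. Funct. Anal. \textbf{259} (2010), 1369--1379.

\bibitem{riesz} M. Riesz, \emph{Int\'egrales de Riemann--Liouville et potentiels}, Acta Sci. Math. (Szeged) \textbf{9} (1938), 1--42.

\end{thebibliography}

\end{document}
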